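\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sV}{\mathcal V}
\newcommand{\dr}{\mathsf b}
\newcommand{\df}{\mathsf s}
\newcommand{\sd}{\mathsf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

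\begin{document}
\title[Mixing for stochastic compressible FSI]{Exponential mixing for a compressible viscous fluid coupled to a wall driven by one Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time statistics of a one-dimensional viscous gas enclosed between a fixed wall and a moving piston. The piston is subject to the stress of the gas, a constant ambient pressure, linear friction and one scalar white noise. No noise acts on the gas. For every adiabatic exponent $\gamma\ge1$, every viscosity and every nonzero noise amplitude, we prove that this moving boundary problem generates a Markov process without contact or vacuum, that the process has a unique invariant measure, and that the law of every solution converges to this measure exponentially fast. To our knowledge, no such theorem was known for the compressible Navier--Stokes equations under persistent noise of arbitrary size, or for a fluid-structure interaction problem with a moving boundary. The main step is a unique continuation theorem for a parabolic equation with infinite memory whose coefficients are unbounded in time.
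\end{abstract}
\maketitle

\section{Introduction}

This article concerns the statistical equilibrium of a compressible viscous fluid that interacts with a randomly forced structure. Kuan and Tawri \cite{KT} constructed martingale solutions for a gas beneath a randomly forced plate, up to a stopping time that keeps the fluid domain from degenerating. To use such a model for prediction, one needs to know that solutions live forever and that their long-time averages do not depend on the initial state. For two-dimensional incompressible flows in a fixed domain there is a mature theory of this question. For compressible flows, stationary statistics are known to exist in some settings \cite{BFHM,CGT}, but we know of no uniqueness theorem under large persistent noise, even on a fixed interval.

We answer the question for planar motions of the gas--plate system, in which the plate stays flat and moves like a piston. We prove that {\bf a single Brownian motion acting on the structure makes the whole coupled system exponentially mixing, with no smallness assumption on the data, the noise, the Mach number or the Reynolds number} (Theorem \ref{main}). The structure is loaded by an ambient pressure, which confines the gas, and by linear friction. We do not treat general three-dimensional motions.

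There are three difficulties.

The first is recurrence. The two classical entropies of the system dissipate weakly where the density is small, so their dissipation stays bounded on unbounded sets of states. In Section \ref{sec:energy} we add a corrector which decreases when the piston is far out or the gas is close to vacuum. This gives a Lyapunov function with exponential moments.

The second is the degeneracy of the noise. We want to bring two nearby solutions together by a small change of the Brownian path, which is a boundary control problem for the linearized equations. The density is not smoothed by the flow. Even at the rest state, the linearized equations are not null controllable by localized controls, and they can be stabilized only at a finite rate \cite{CRR}. We prove stabilizability at a positive rate along random trajectories of any size. By duality, this comes down to a unique continuation property for a heat equation coupled to an ordinary differential equation, which acts as an infinite memory.

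The third is that white noise makes the coefficients of this equation unbounded in time. To commute with the memory, a Carleman weight should have a spatial profile that is independent of time. On a time interval of length $T$, the exponent of such a weight is itself exponentially large in the Lipschitz norm of the log-density, whereas the memory fades only like $e^{-cT}$. Two observations close this gap. A scale-invariant estimate bounds the velocity {\em linearly} by the entropy (Lemma \ref{sup}), so that the Lipschitz norm grows only like $\log T$. We then continue across one short interval of mass at a time, and let $T\to\infty$ before moving to the next one (Proposition \ref{UC}). A selection of times in the manner of Pliss \cite{Pl} turns this qualitative statement into a contraction that holds with high probability. These arguments occupy Section \ref{sec:control}. The coupling is constructed in Section \ref{sec:mixing}.

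\section{The stochastic gas--piston model}

\noindent{\bf Description of the fluid and the structure.}
The gas occupies the interval $0<z<\eta(t)$. Its density $\rho$ and velocity $u$ satisfy
\begin{equation}\label{fluid}
\rho_t+(\rho u)_z=0,\qquad (\rho u)_t+(\rho u^2+a\rho^\gamma)_z=\mu u_{zz}.
\end{equation}
The piston has position $\eta$ and velocity $V=\dot\eta$, and obeys
\begin{equation}\label{piston}
M\,dV=(F_{\rm gas}-P-\alpha V)\,dt+\beta\,dW,
\end{equation}
where $W$ is a standard real Brownian motion. We assume throughout that
\begin{equation}\label{param}
\gamma\ge1,\qquad a,\mu,M,P,\alpha>0,\qquad \beta\ne0 .
\end{equation}

\medskip
\noindent{\bf Description of the coupling.}
The kinematic and dynamic conditions are
\begin{equation}\label{coupling}
u(t,0)=0,\qquad u(t,\eta(t))=V(t),\qquad F_{\rm gas}=(a\rho^\gamma-\mu u_z)|_{z=\eta(t)} .
\end{equation}
These are the equations for vertical flows in the channel of \cite{KT} that do not depend on the horizontal variables, when the external load on the plate is $-P-\alpha\dot\eta+\beta\dot W$ and there is no body force. Unlike the structure noise in \cite{KT}, this noise does not vanish at rest.

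\medskip
\noindent{\bf Description in the mass coordinate.}
The mass of the gas is conserved. We fix it, and choose units in which both the mass and $\mu$ equal $1$. Let $x=\int_0^z\rho\in[0,1]$, and put
\[
v=1/\rho,\qquad \ell=\log v,\qquad p=av^{-\gamma},\qquad q=\gamma p .
\]
Then $\eta=\int_0^1v\,dx$, and \eqref{fluid} becomes
\begin{equation}\label{lagr}
v_t=u_x,\qquad u_t=(u_x/v-p)_x .
\end{equation}
As in the method of Kazhikhov \cite{KS}, we use the momentum of everything that lies above the particle $x$. Set
\[
B=MV+\int_x^1u\,dx',\qquad \zeta=\ell+B .
\]
Thus $u=-B_x$, $V=B(1)/M$ and $\ell=\zeta-B$. The problem \eqref{fluid}, \eqref{piston}, \eqref{coupling} takes the form
\begin{equation}\label{sys}
\left\{\begin{aligned}
d\zeta&=(p-P-\alpha V)\,dt+\beta\,dW,\\
dB&=(B_{xx}/v+p-P-\alpha V)\,dt+\beta\,dW,\\
B_x(0)&=0,\qquad MB_x(1)+B(1)=0 .
\end{aligned}\right.
\end{equation}
With $Z=\zeta+\alpha\eta$, the first equation gives
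\begin{equation}\label{Z}
dZ=(p-P)\,dt+\beta\,dW,\qquad \partial_t\zeta_x=p_x=-q(\zeta_x+u).
\end{equation}

\subsection{Literature review}
Stochastic fluid-structure interaction was studied with linear coupling in \cite{KC}, and with a moving boundary in \cite{TC,BMM}. Compressible fluids are treated in \cite{KT} and, with transport noise and slip, in \cite{CG}; both results are local in time. For incompressible models, see also the recent works \cite{BHR} on global strong well-posedness and \cite{BM} on the prevention of self-intersection by noise.

The deterministic one-dimensional theory goes back to Kanel' \cite{Ka} and Kazhikhov and Shelukhin \cite{KS}; for the piston problem see \cite{MTT}. We use Kanel's entropy and Kazhikhov's identity \eqref{Z}. The stochastic equations on a fixed interval were solved in \cite{TF}. Coti Zelati, Glatt-Holtz and Trivisa \cite{CGT} constructed an invariant measure for the linear pressure law. Breit, Feireisl, Hofmanov\'a and Maslowski \cite{BFHM} constructed stationary martingale solutions in three dimensions. These two existence theorems are the results closest to ours. They concern body forces in fixed domains, and give neither uniqueness nor convergence.

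Ergodicity under highly degenerate noise was proved for the two-dimensional incompressible equations by Hairer and Mattingly \cite{HM}. The passage from stabilization of the linearized equation to a coupling, by a finite-dimensional shift of the noise, is due to Shirikyan \cite{Sh}. It was developed for bounded noise in \cite{KNS}, and for equations without smoothing in \cite{LWXZZ}. We use this idea together with the weak Harris theorem of \cite{HMS}. The integration by parts behind our Carleman inequality is classical \cite{FI}. Carleman estimates were used to control one-dimensional compressible flows near constant states with nonzero velocity in \cite{EGGP}.

\section{Solutions and the main result}

We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the Lebesgue norms on $(0,1)$. On $H^1=H^1(0,1)$ we use the inner product
\[
(f,g)_1=\int_0^1f_xg_x\,dx+\frac{f(1)g(1)}M,
\]
with norm $|\cdot|_1$. Its dual is denoted by $H^{-1}$, with norm $|\cdot|_{-1}$. Let $\sA=-\partial_x^2$ with the boundary conditions in \eqref{sys}, so that $\int(\sA f)g=(f,g)_1$ for $f\in D(\sA)$ and $g\in H^1$. The phase space is
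\[
H=H^1\times H^1,\qquad U=(\zeta,B),\qquad \|U\|^2=|\zeta|_1^2+|B|_1^2 .
\]
Equivalently, $(\log\rho,u,V)\in H^1\times L^2\times\R$.

\begin{definition}
A solution on $[0,T]$ driven by a continuous path $\omega$ is a function $U\in C([0,T];H)$, with $B\in L^2(0,T;D(\sA))$, that satisfies the time-integrated form of \eqref{sys} with $\omega$ in place of $W$. A solution of the stochastic problem is an adapted process that is almost surely a solution driven by $W$.
\end{definition}

We write $U_t$ for the state at time $t$. On scalar functions of $(t,x)$, subscripts denote derivatives.

\begin{theorem}\label{main}
Assume \eqref{param}. There are $c,C>0$ and a function $\sV:H\to[1,\infty)$, bounded on bounded sets and satisfying $\sV(U)\ge e^{c\|U\|^2}$, such that the following statements hold.
\begin{enumerate}
\item For every $U_0\in H$ there is a unique global solution, and $\bE\,\sV(U_t)\le e^{-ct}\sV(U_0)+C$. The solutions define a Feller Markov semigroup $\sP_t$ on $H$.
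\item The semigroup has exactly one invariant probability measure $\nu$, and $\int\sV\,d\nu<\infty$.
\item For every bounded Lipschitz function $f:H\to\R$, every $U_0\in H$ and every $t\ge0$,
\[
\Big|\bE f(U_t)-\int f\,d\nu\Big|\le Ce^{-ct}\,\sV(U_0)\big(\sup|f|+\operatorname{Lip}f\big).
\]
\end{enumerate}
\end{theorem}

In particular, $\max\rho$, $\max(1/\rho)$, $\eta$ and $1/\eta$ have moments of every order, uniformly in time.

Below, $c$ and $C$ depend only on the parameters \eqref{param} unless stated otherwise. Further dependence is shown by subscripts such as $C_R$ and $C_T$.

\section{Energy estimates and global solvability}\label{sec:energy}

Let $\sC_T$ be the closure in $C^{1/3}[0,T]$ of the smooth paths that vanish at $0$. It carries the Wiener measure. The following lemma is proved in Appendix A.

\begin{lemma}\label{local}
For $(U_0,\omega)\in H\times\sC_T$ there is a unique maximal solution $U_t=S_t(U_0,\omega)$. It depends only on $\omega|_{[0,t]}$, and it continues as long as $\|U_t\|$ stays bounded. Suppose that it exists on $[0,T]$ and that $\sup_t\|U_t\|+\|\omega\|_{\sC_T}\le R$. Then $S_T$ is defined and of class $C^2$ on the ball of radius $1/C_{R,T}$ about $(U_0,\omega)$, and its first two derivatives are bounded there by $C_{R,T}$.
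\end{lemma}

\subsection{A Lyapunov function}
Write $\ell_1=\ell|_{x=1}$ and $p_1=p|_{x=1}$, and define
\[
D_1=\int_0^1\frac{u_x^2}{v},\qquad D_2=\int_0^1q\,\ell_x^2,\qquad \sD=D_1+D_2+V^2+p_1 .
\]
We have $|\sqrt p|_1^2=\frac\gamma4D_2+p_1/M$. Since $H^1$ is an algebra,
\begin{equation}\label{pH1}
|p|_1\le C|\sqrt p|_1^2\le C\sD .
\end{equation}
Let $X(x)=\int_0^xv$ be the position of the particle $x$, so that $X_t=u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{poinc}
u^2\le\eta D_1,\qquad (V-u)^2\le(\eta-X)D_1 .
\end{equation}
For a functional $F$ we write $dF(U_t)=\dr[F]\,dt+\df[F]\,dW$.

\begin{proposition}\label{lyap}
There is a function $\sH:H\to[1,\infty)$, Lipschitz on bounded sets, such that
\begin{gather}
\|U\|^2+\eta+\int_0^1v^{1-\gamma}\le C\sH,\label{coerc}\\
\dr[\sH]\le-1-\tfrac12\sD+C_0\mathbf 1_{\{\|U\|\le C_0\}},\qquad \df[\sH]^2\le C(1+\sD).\label{drift}
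\end{gather}
The same is true when $\beta=0$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: the two entropies.}
Define $v_*$ by $av_*^{-\gamma}=P$, and let $\Psi(v)=\int_{v_*}^v(P-as^{-\gamma})\,ds$. Then $\Psi\ge0$ and $v+v^{1-\gamma}\le C(1+\Psi(v))$. The energy is
\[
E=\tfrac12|B|_1^2+\int\Psi(v)=\tfrac12\|u\|_2^2+\tfrac M2V^2+\int\Psi(v).
\]
It\^o's formula for the square of the norm in the triple $D(\sA)\subset H^1\subset L^2$ gives
\begin{equation}\label{energy}
\dr[E]=-D_1-\alpha V^2+\frac{\beta^2}{2M},\qquad \df[E]=\beta V .
\end{equation}
Put $m=\min(\zeta(1),0)/M$ and
\[
E_2=\tfrac12\|\zeta_x\|_2^2+\int\Psi(v)+\tfrac M2m^2 .
\]
By \eqref{Z} and $\zeta_x=\ell_x-u$, the sum of the first two terms has time derivative $-D_2-V(p_1-P)$. Hence
\[
\dr[E_2]\le-D_2+(m-V)(p_1-P)-\alpha mV+\frac{\beta^2}{2M},\qquad \df[E_2]=\beta m .
\]
Since $\zeta(1)=\ell_1+MV$, we have $m-V\le\ell_1/M$ and $|m|\le|V|+(\ell_1)_-/M$. For any $C$, the function $\ell_1p_1/M+p_1+C(\ell_1)_-^2$ of $\ell_1\in\R$ is bounded above. Therefore
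\[
\dr[E_2]\le-D_2-p_1+C(1+V^2),\qquad m^2\le C(1+\sD).
\]
For a large constant $C_1$, the function $\sE=1+C_1E+E_2$ thus satisfies
\begin{equation}\label{sE}
\dr[\sE]\le C_2-\sD,\qquad \df[\sE]^2\le C(1+\sD).
\end{equation}
It also satisfies \eqref{coerc} in place of $\sH$, because $M(m-V)\le\ell_1\le\log\eta+\|\ell_x\|_2$.

\medskip
\noindent{\bf Step 2: a corrector for large $\eta$.}
Let $\delta\in(0,1)$. Constants in Steps 2 and 3 do not depend on $\delta$. Choose a smooth, nonincreasing, compactly supported function $\chi_0$ on $[0,\infty)$ with $\chi_0(0)=1$ and $|\chi_0'(s)|\le\delta/(1+s)$. Set
\[
\chi=\chi_0(\eta-X)-\chi_0(\eta),\qquad G_0=\int\chi_xB=\int\chi u+M\chi(1)V .
\]
Then $|G_0|\le\|B\|_\infty$, $\df[G_0]=\beta\chi(1)$, and
\[
\dr[G_0]=\int\chi_tu+M\chi_t(1)V+\int\chi_x\Big(p-\frac{u_x}v\Big)-\chi(1)(P+\alpha V).
\]
We have $\chi_t=\chi_0'(\eta-X)(V-u)-\chi_0'(\eta)V$. By \eqref{poinc}, the first two terms are at most $C\delta(D_1+V^2)$. Also $\chi_x=-\chi_0'(\eta-X)v$ and $\int\chi_0'(\eta-X)^2v\,dx\le\delta^2$. Thus the third term is at most $\delta\|pv\|_\infty+\delta D_1^{1/2}\le C\delta(1+\sD)$, by \eqref{pH1}.

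Define $G=G_0+\alpha\eta+C_3\sqrt{1+E}$, with $C_3$ so large that
\begin{equation}\label{Glow}
G\ge\alpha\eta+\|B\|_\infty+\sqrt{1+E}.
\end{equation}
Put $\varrho=\chi_0(\eta)+(1+E)^{-1/2}\le2$. Using $\chi(1)=1-\chi_0(\eta)$ and \eqref{energy}, we obtain
\begin{equation}\label{G}
\dr[G]\le-P+C\delta(1+\sD)+C(1+|V|)\varrho,\qquad
|\df[G]-\beta|\le C\min\{1,(1+|V|)\varrho\}.
\end{equation}

\medskip
\noindent{\bf Step 3: a corrector for vacuum.}
Let $N=\gamma^{-1}\log\int e^{\gamma Z}dx$. By \eqref{Z},
\[
\dr[N]=-P+ae^{-\gamma N}\int e^{\gamma(B+\alpha\eta)}dx,\qquad \df[N]=\beta .
\]
Set $\sG=\gamma^{-1}\log(e^{\gamma N}+e^{\gamma G})\ge0$ and $\pi=e^{\gamma(G-\sG)}\in(0,1)$. Then $\df[\sG]$ is bounded, and
\[
\dr[\sG]=(1-\pi)\dr[N]+\pi\dr[G]+\tfrac\gamma2\pi(1-\pi)(\df[G]-\beta)^2 .
\]
Since $(1-\pi)e^{-\gamma N}=\pi e^{-\gamma G}$, the bounds \eqref{Glow} and \eqref{G} give
\begin{equation}\label{sG}
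\dr[\sG]\le-P+C\delta(1+\sD)+C(1+|V|)\pi\varrho .
\end{equation}

We claim that, for fixed $\delta$, we have $\pi\varrho\to0$ along any sequence of states with $\|U\|\to\infty$ and $\sD$ bounded. Passing to subsequences, we may assume that $\eta\to\infty$ or that $\eta$ is bounded. In the first case $\varrho\to0$. In the second case $\|u\|_\infty$, $V$ and $|\sqrt p|_1$ are bounded, by \eqref{pH1} and \eqref{poinc}. Hence $E$, $B$ and $G$ are bounded. Moreover $\min p\to0$, since otherwise $U$ would be bounded along a subsequence. If $p$ attains its minimum at $x_*$, then $p(x)\le2\min p+C|x-x_*|$. Thus $\int v^\gamma=a\int p^{-1}\to\infty$, so that $N\to\infty$ and $\pi\to0$. This proves the claim.

\medskip
\noindent{\bf Step 4: conclusion.}
Let $\sH=\sE+\Lambda\sG$ with $\Lambda=(C_2+3)/P$. For small $\delta$, \eqref{sE} and \eqref{sG} give
\[
\dr[\sH]\le-2-\tfrac34\sD+C(1+|V|)\pi\varrho .
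\]
The last term is at most $\sD/4$ when $\sD$ exceeds some constant. Below this constant the last term is bounded, and by the claim it is at most $1$ when $\|U\|$ is large. This proves \eqref{drift}. The Lipschitz property is clear from the formulas.
\end{proof}

Fix $\theta_0>0$ so small that $\theta_0\df[\sH]^2\le\frac14(1+\sD)$, and set $\sV=e^{\theta_0\sH}$.

\begin{corollary}\label{moments}
Solutions are almost surely global, and
\begin{equation}\label{super}
\exp\Big(\theta_0\Big[\sH(U_t)+\frac14\int_0^t\sD-C_0t\Big]\Big)\quad\text{is a supermartingale.}
\end{equation}
For $j\in\{1,2\}$ and $0\le\kappa\le\theta_0/4$,
\begin{equation}\label{mom}
\bE\Big[\sV(U_t)^je^{\kappa\int_0^t\sD}\Big]\le e^{-\theta_0t/2}\sV(U_0)^j+Ce^{4\kappa(C_0t+\sH(U_0))}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{drift}, $\dr[\sV^j]\le j\theta_0\sV^j(-\frac12-\frac14\sD+C_0\mathbf 1_{\{\|U\|\le C_0\}})$. Stop the process when $\sH$ reaches a large level. Together with \eqref{coerc}, Lemma \ref{local} and Fatou's lemma, this gives nonexplosion and \eqref{super}. By Jensen's inequality, \eqref{super} implies $\bE e^{\kappa\int_0^t\sD}\le e^{4\kappa(C_0t+\sH(U_0))}$. The process $Y=\sV^je^{\kappa\int_0^t\sD}$ has drift at most $-\frac{\theta_0}2Y+Ce^{\kappa\int_0^t\sD}$. Applying the same localization to $e^{\theta_0t/2}Y$ gives \eqref{mom}.
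\end{proof}

The Markov and Feller properties follow from Lemma \ref{local}. Thus part (1) of Theorem \ref{main} is proved.

\subsection{Two pathwise estimates}
It is essential that the next bound is linear in $\sH$.

\begin{lemma}\label{sup}
Every solution on $[t_0-1,t_0]$ satisfies $\|u(t_0)\|_\infty\le C\sup_{[t_0-1,t_0]}\sH(U_t)$.
\end{lemma}

\begin{proof}
Denote the supremum by $K$. Let $h=\delta/K$, where $\delta$ is a small constant. Fix $x_0\in[0,1]$ and let $I=(x_0-h,x_0+h)\cap(0,1)$. By \eqref{coerc}, at each time the oscillation of $\ell$ on $I$ is at most $C\sqrt{Kh}=C\sqrt\delta$. Using \eqref{coerc} again, we get
\begin{equation}\label{vloc}
v+pv\le CK/h\quad\text{on }[t_0-1,t_0]\times I .
\end{equation}
Choose $0\le\chi\in C_c^\infty(I)$ with $\int\chi=1$ and $\|\chi'\|_2\le Ch^{-3/2}$. Put $\bar v(t)=\int v\chi$ and $\tau_0=h^2\bar v(t_0)$. By \eqref{vloc}, $\tau_0\le C\delta\le1$. Since $|\bar v'|=|\int u\chi'|\le C\sqrt Kh^{-3/2}$, the function $\bar v$ varies by at most $C\sqrt\delta\,\bar v(t_0)$ on $[t_0-\tau_0,t_0]$. We fix $\delta$ so small that $\frac12\le\bar v(t_0)/v\le2$ on $[t_0-\tau_0,t_0]\times I$.

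By \eqref{lagr}, the function $w(s,y)=h\,u(t_0+\tau_0s,x_0+hy)$ is a weak solution of
\[
w_s=(\mathsf a w_y-\mathsf f)_y,\qquad \mathsf a=\bar v(t_0)/v\in[\tfrac12,2],\qquad \mathsf f=\tau_0p,
\]
for $-1<s<0$ and $x_0+hy\in I$. By \eqref{vloc}, $|\mathsf f|\le C$. Also $\|w(s)\|_{L^2}^2\le h\|u\|_2^2\le C$. If $I$ reaches a wall, the boundary value of $w$ there is $0$ or $hV$, which is bounded. The local maximum estimate for divergence form equations \cite[Ch.~III, Theorem 8.1]{LSU} bounds $|w|$ on $\{s>-\frac12,\ |y|<\frac12\}$, up to the wall, in terms of these quantities alone. Hence $|u(t_0,\cdot)|\le C/h$ near $x_0$.
\end{proof}

\begin{lemma}\label{det}
Let $U_*=(\log v_*,0)$. Uniformly for $U_0$ in a bounded set, the solution $S_t(U_0,0)$ is bounded for $t\ge0$ and converges to $U_*$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Boundedness follows from Proposition \ref{lyap} with $\beta=0$. In this proof, constants may depend on the bounded set. Since $c\le v\le C$, we have $E\asymp|B|_1^2+\|v-v_*\|_2^2$ and $|B|_1^2\le CD_1$. The function $Y=\int(v-v_*)B$ satisfies $|Y|\le CE$ and
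\[
\dot Y=|B|_1^2+\int(v-v_*)\Big(p-P-\frac{u_x}v-\alpha V\Big)\le CD_1-c\|v-v_*\|_2^2 .
\]
Since $\dot E\le-D_1$, the sum $E+\delta Y$ decays exponentially for small $\delta$. Finally, \eqref{Z} gives $\frac d{dt}\|\zeta_x\|_2^2\le-c\|\zeta_x\|_2^2+C\|u\|_2^2$.
\end{proof}

\section{Control of the linearized problem}\label{sec:control}

\subsection{The linearized and adjoint systems}
Fix a solution $U$ on $[0,T]$. For a scalar control $f\in L^2(0,T)$, consider
\begin{equation}\label{lin}
y_t=-q(y-b)+f,\qquad b_t=b_{xx}/v+(\ell_t-q)(y-b)+f,\qquad b(t)\in D(\sA).
\end{equation}
Let $\xi\in H$, and let $g\in H^1(0,T)$ with $g(0)=0$. The derivative $DS_T(U_0,\omega)(\xi,g)$ is the value at time $T$ of the solution of \eqref{lin} with initial value $\xi$ and
\begin{equation}\label{fg}
f=\beta\dot g-\alpha b(1)/M .
\end{equation}

\begin{lemma}\label{growth}
There is a constant $C_4$ such that, with $L(s,t)=\exp\big(C_4\int_s^t(1+\sD(U_{t'}))\,dt'\big)$, solutions of \eqref{lin} satisfy
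\begin{equation}\label{lingrowth}
\|(y,b)(t)\|\le L(s,t)\Big(\|(y,b)(s)\|+C\int_s^t|f|\Big).
\end{equation}
If $U'$ is a second solution driven by the same path, then
\begin{equation}\label{lip}
\min\{1,\|U_t'-U_t\|\}\le L(0,t)\,\|U_0'-U_0\| .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=y-b$. Take the $H^1$ inner product of the first equation in \eqref{lin} with $y$, and the $L^2$ inner product of the second with $\sA b$. This gives
\[
\frac12\frac d{dt}\|(y,b)\|^2+\int\frac{b_{xx}^2}v=-\int\ell_t\,r\,b_{xx}+(y+b,f-qr)_1 .
\]
Since $\int v\ell_t^2=D_1$, the first term on the right is at most $\int b_{xx}^2/v+D_1\|r\|_\infty^2$. By \eqref{pH1}, $|qr|_1\le C\sD|r|_1$. This proves \eqref{lingrowth}.

For $(y,b)=U'-U$, the same computation applies with the following replacements: $b_{xx}/v$ by $b_{xx}/v'$, $\ell_tr$ by $\ell_t(1-e^{-r})$, $qr$ by $p(1-e^{-\gamma r})$, and $f$ by $-\alpha b(1)/M$. These terms obey the same bounds as long as $\|(y,b)\|\le1$. This proves \eqref{lip}.
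\end{proof}

The adjoint system, solved backward in time, is
\begin{equation}\label{adj}
v\psi_t+\psi_{xx}=q\vartheta-qv\psi,\qquad \vartheta_t=q\vartheta+(v_t-qv)\psi,\qquad \psi(t)\in D(\sA).
\end{equation}
For terminal data $(\vartheta,\psi)\in L^2\times H^1$ it has a strong solution, with $\vartheta\in C(L^2)$ and $\psi\in H^1(L^2)\cap L^2(D(\sA))$; see Appendix A. We associate with it a functional $\phi(t)\in H^*$ and a scalar observation:
\[
\phi(t)(y,b)=\int_0^1(\vartheta y-v\psi b)\,dx,\qquad \sO(t)=\int_0^1(\vartheta-v\psi)\,dx .
\]
The terminal functionals so obtained are dense in $H^*$. Direct computation shows that, along solutions of \eqref{lin},
\begin{equation}\label{dual}
\frac d{dt}\big[\phi(t)(y(t),b(t))\big]=f\,\sO,\qquad\text{and that}\qquad \dot\sO=\psi_x(t,1).
\end{equation}
Taking $f=0$ and using \eqref{lingrowth}, we obtain
\begin{equation}\label{adjgrowth}
\|\phi(s)\|\le L(s,t)\|\phi(t)\|,\qquad s\le t .\end{equation}
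The memory kernel is the function of $x$ defined, for $s\le t$, by
\[
k(s,t)=\exp\Big(-\int_s^tq(t',\cdot)\,dt'\Big).
\]

\subsection{Good times}
From now on $T$ is an integer, and $\jb t=2+|t|$. For integers $0\le i<T$, put
\[
K_i=\sup_{i\le t\le T}\Big(\sH(U_t)+\frac14\int_i^t\sD-C_0(t-i)\Big)
+\sup_{i\le t\le T}\Big(|\beta||\omega(t)-\omega(i)|-\frac P2(t-i)\Big).
\]
Both suprema are nonnegative. For $\omega=W$, apply the maximal inequality to \eqref{super} and to the exponential martingales of $\pm W$. We obtain $c_0>0$, independent of $T$, such that
\begin{equation}\label{tail}
\bP(K_i>\lambda)\le Ce^{-c_0\lambda}\,\bE\sV(U_i).
\end{equation}

\begin{definition}
An integer $j$ is {\em $(R,n)$-good} if $n\le j\le T-n$ and
\[
K_i\le R+\frac2{c_0}\log\jb{i-j}\qquad\text{for } j-n\le i<j+n .
\]
\end{definition}

We write $\jb t^{o(1)}$ for a quantity bounded by $C_{R,\delta}\jb t^\delta$ for every $\delta>0$, uniformly in $n$ and $T$.

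\begin{lemma}\label{good}
There is $\ep>0$, independent of $R$, $n$ and $T$, with the following property. Suppose that $j$ is $(R,n)$-good, and translate time so that $j=0$. Then, for $-n\le s\le t\le n$,
\begin{gather}
\sH(U_t)\le C_R\log\jb t,\qquad L(s,t)\le C_R\jb s^Ce^{C(t-s)},\label{g1}\\
\|k(s,t)\|_\infty\le C_R(\jb s\jb t)^{1/10}e^{-4\ep(t-s)}.\label{g2}
\end{gather}
Moreover, the $H^1$ norms of $v$, $1/v$ and $q$ at time $t$, and $\|v_t\|_{L^2(t,t+1;L^2)}$ for $t\le n-1$, are $\jb t^{o(1)}$.
\end{lemma}

\begin{proof}
The definition gives
\[
\sH(U_t)\le C_R+C\log\jb t,\qquad \int_s^t\sD\le C(t-s)+C_R+C\log\jb s .
\]
This proves \eqref{g1}. The last assertion follows from $|\ell|_1\le C\sH^{1/2}$ and $\|v_t\|_2^2\le\|v\|_\infty D_1$. By \eqref{coerc}, $\|Z\|_\infty\le C\sH$. Integrating \eqref{Z} at a fixed $x$ therefore gives
\[
\int_s^tp\,dt'\ge\frac P2(t-s)-C_R-C_5\log(\jb s\jb t),
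\]
with $C_5\ge1$ independent of $R$. Since $q\ge p/(10C_5)$, we obtain \eqref{g2} with $\ep=P/(80C_5)$.
\end{proof}

\subsection{Unique continuation}
The next proposition concerns a linear equation on the whole time axis. Its coefficients need not come from a solution of \eqref{sys}.

\begin{proposition}\label{UC}
Let $\ell$ be a function on $\R\times[0,1]$, and put $v=e^\ell$ and $q=\gamma av^{-\gamma}$. Assume that \eqref{g2} holds for all $s\le t$, and that
\begin{equation}\label{UCa}
\|\ell_x(t)\|_\infty\le C_R\log\jb t,\qquad
\|v^{\pm1}(t)\|_\infty+\|v_t\|_{L^2(t,t+1;L^2)}\le\jb t^{o(1)} .
\end{equation}
Let $\psi\in H^1_{\rm loc}(\R;L^2)\cap L^2_{\rm loc}(\R;H^2)$ satisfy, for some $\lambda>0$,
\begin{equation}\label{UCb}
\|\psi\|_{L^2(t,t+1;H^1)}\le C_R\max\{e^{2\ep t},e^{-\lambda t}\},
\end{equation}
and suppose that
\begin{equation}\label{UCc}
v\psi_t+\psi_{xx}=q\vartheta-qv\psi,\qquad
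\vartheta(t)=-\int_t^\infty k(t,s)\,[(v_t-qv)\psi](s)\,ds .
\end{equation}
If $\psi(t,1)=\psi_x(t,1)=0$ for almost every $t$, then $\psi=\vartheta=0$.
\end{proposition}

\begin{proof}
Let $x_0$ be the smallest point such that $\psi=\psi_x=0$ on $\R\times[x_0,1]$, and suppose that $x_0>0$. Let $\tau$ be a large parameter. Constants in this proof may depend on everything except $\tau$.

\medskip
\noindent{\bf Step 1: the weights.}
By \eqref{UCa},
\[
K:=1+\sup_{|t|\le\tau+1}\|\ell_x(t)\|_\infty\le C_6\log\tau .
\]
Fix $h\in(0,x_0)$ with $C_6h\le1/4$, and let $x_1=x_0-h$. On $I=[x_1,x_0]$ define $\varphi$ by
\[
\varphi(x_1)=0,\qquad \varphi'(x)=\tau^{1/2}e^{K(x-x_1)} .
\]
Then $\tau^{1/2}\le\varphi'\le\tau^{3/4}$, $0\le\varphi\le\tau^{3/4}$ and $\varphi''=K\varphi'$.

Let $\varpi(t)=\min\{e^{-3\ep t},e^{(\lambda+\ep)t}\}$. Then
\begin{equation}\label{varpi}
\|\varpi\psi\|_{L^2(t,t+1;H^1)}\le Ce^{-\ep|t|},\qquad \varpi(t)\le e^{3\ep(s-t)}\varpi(s)\quad(s\ge t).
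\end{equation}
Take a smooth cutoff $\chi(x)$ that vanishes near $x_1$ and equals $1$ for $x\ge x_1+h/3$. Take a cutoff $\chi_\tau(t)$ that equals $1$ for $|t|\le\tau$, vanishes for $|t|\ge\tau+1$, and satisfies $|\chi_\tau'|\le2$. On $\R\times I$, set
\[
w=e^\varphi\chi_\tau\varpi\chi\psi,\qquad F=e^\varphi(v\partial_t+\partial_x^2)(\chi_\tau\varpi\chi\psi).
\]
The function $w$ has compact support in time, and $w=w_x=0$ at both ends of $I$.

\medskip
\noindent{\bf Step 2: a Carleman inequality.}
We have $F+K\varphi'w=F_1+F_2$, where
\[
F_1=w_{xx}+\varphi'^2w,\qquad F_2=vw_t-2\varphi'w_x .
\]
Since $\varphi$ is independent of time, $\iint F_1w_t=0$. Integrating by parts in $x$ and using $K-\ell_x\ge1$, we find
\[
\iint\frac{F_1F_2}v=\iint\Big(\frac{\varphi'}v\Big)_xw_x^2+\Big(\frac{\varphi'^3}v\Big)_xw^2
\ge\iint\frac{\varphi'w_x^2+\varphi'^3w^2}v .
\]
Now $F_1F_2\le F^2+K^2\varphi'^2w^2$, and $K^2\le\varphi'/2$ for large $\tau$. Hence
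\[
\tau^{1/2}\|w_x\|_{L^2L^2}^2+\tau^{3/2}\|w\|_{L^2L^2}^2\le\tau^{o(1)}\|F\|_{L^2L^2}^2 .
\]
Since $\|w\|_\infty^2\le2\|w\|_2\|w_x\|_2$, it follows that
\begin{equation}\label{carl}
\|w\|_{L^2L^\infty}\le\tau^{-1/2+o(1)}\|F\|_{L^2L^2}.
\end{equation}

\medskip
\noindent{\bf Step 3: absorption of the memory.}
By \eqref{UCc},
\[
F=e^\varphi\big[\chi_\tau\varpi\chi\,(q\vartheta-qv\psi)+v(\chi_\tau\varpi)'\chi\psi+\chi_\tau\varpi(2\chi'\psi_x+\chi''\psi)\big].
\]
Multiplication by $e^\varphi\chi$ commutes with the integral in \eqref{UCc}. By \eqref{g2} and \eqref{varpi},
\[
\|e^\varphi\chi\varpi\vartheta(t)\|_2\le C\int_t^\infty(\jb t\jb s)^{1/10}e^{-\ep(s-t)}\|(v_t-qv)(s)\|_2\,\|e^\varphi\chi\varpi\psi(s)\|_\infty\,ds .
\]
Write $e^\varphi\chi\varpi\psi=w+(1-\chi_\tau)e^\varphi\chi\varpi\psi$, and take the $L^2$ norm over $|t|\le\tau+1$. For the part containing $w$, use the Cauchy--Schwarz inequality on unit time intervals, \eqref{UCa}, and Young's inequality for sequences. This part is at most $\tau^{1/5+o(1)}\|w\|_{L^2L^\infty}$. By \eqref{varpi}, the other part is at most $C\exp(\tau^{3/4}-\ep\tau/2)$. The term of $F$ containing $\chi_\tau'$ obeys this last bound too.

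The terms containing $qv\psi$ and $\varpi'$ are at most $\tau^{o(1)}|w|$. The terms containing $\chi'$ and $\chi''$ are supported in $x\le x_1+h/3$. Altogether,
\[
\|F\|_{L^2L^2}\le\tau^{1/5+o(1)}\|w\|_{L^2L^\infty}+Ce^{\varphi(x_1+h/3)} .
\]
For large $\tau$, \eqref{carl} now gives $\|w\|_{L^2L^\infty}\le Ce^{\varphi(x_1+h/3)}$. Therefore
\[
\|\varpi\psi\|_{L^2((-\tau,\tau)\times(x_1+2h/3,\,x_0))}\le Ce^{-\tau^{1/2}h/3}.
\]
Letting $\tau\to\infty$ contradicts the choice of $x_0$. Thus $\psi=0$, and then $\vartheta=0$.
\end{proof}

\subsection{Observability at good times}

\begin{proposition}\label{obs}
For every $R$ there is an integer $n=n(R)$ with the following property. Let $j$ be an $(R,n)$-good time of a solution on any interval $[0,T]$. If a strong solution of \eqref{adj} satisfies
\begin{equation}\label{record}
\|\phi(j+i)\|\le e^{\ep i}\|\phi(j)\|\qquad\text{for } i=0,\dots,n,
\end{equation}
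then $\|\phi(j)\|\le n\|\sO\|_{L^2(j-n,j+n)}$.
\end{proposition}

\begin{proof}
Suppose not. After translation and normalization we obtain, for each $n$, a solution on $[-n,n]$ that obeys Lemma \ref{good}, and an adjoint solution satisfying \eqref{record} with
\[
j=0,\qquad\|\phi^n(0)\|=1,\qquad\|\sO^n\|_{L^2(-n,n)}\le1/n .
\]
We omit the index $n$ in Steps 1 and 2.

\medskip
\noindent{\bf Step 1: bounds for the adjoint solution.}
By \eqref{adjgrowth}, \eqref{g1} and \eqref{record}, there is $\lambda>0$ such that
\[
\|\phi(t)\|\le C_R\jb t^C\max\{e^{\ep t},e^{-\lambda t/2}\},\qquad |t|\le n .
\]
Multiply the first equation in \eqref{adj} by $\psi/v$. We have
\[
(\psi,\psi/v)_1\ge\|v\|_\infty^{-1}|\psi|_1^2-|1/v|_1\|\psi\|_\infty|\psi|_1,\qquad \|\psi\|_\infty^2\le C\|\psi\|_2|\psi|_1 .
\]
On an interval $[i,i+2]$, Young's inequality gives, with $Q=\jb i^{o(1)}$,
\begin{equation}\label{garding}
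-\frac d{dt}\|\psi\|_2^2+Q^{-1}|\psi|_1^2\le Q\big(\|\psi\|_2^2+|\vartheta|_{-1}^2\big).
\end{equation}
Multiply by $(i+2-t)^2$ and integrate backward from $i+2$. Use $\|\psi\|_2^2\le|\psi|_{-1}|\psi|_1$ and $|\psi|_{-1}+|\vartheta|_{-1}\le Q\|\phi\|$. For $-n\le i\le n-2$ we obtain
\begin{equation}\label{psib}
\|\psi\|_{L^\infty(i,i+1;L^2)}+\|\psi\|_{L^2(i,i+1;H^1)}\le C_R\max\{e^{2\ep i},e^{-\lambda i}\}.
\end{equation}
The second equation in \eqref{adj} gives
\begin{equation}\label{duh}
\vartheta(t)=k(t,n-1)\vartheta(n-1)-\int_t^{n-1}k(t,s)[(v_t-qv)\psi](s)\,ds .
\end{equation}
Note that $|k(t,s)|_1\le C\|k(t,s)\|_\infty(1+\int_t^s|q|_1)$. By \eqref{g2}, the first term in \eqref{duh} tends to $0$ in $H^{-1}$, locally uniformly in $t$. By \eqref{g2} and \eqref{psib}, the integral is locally bounded in $L^\infty(L^2)$, and its tails in $s$ are small uniformly in $n$.

\medskip
\noindent{\bf Step 2: bounds for the density gradient.}
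Lemma \ref{sup} and \eqref{g1} give $\|u(s)\|_\infty\le C_R\log\jb s$ for $s\ge1-n$. By \eqref{Z},
\[
\zeta_x(t)=k(1-n,t)\zeta_x(1-n)-\int_{1-n}^tq(s)k(s,t)u(s)\,ds .
\]
The first term tends to $0$ in $L^2$, locally uniformly in $t$. The kernel $q(s)k(s,t)=\partial_sk(s,t)$ is nonnegative and has integral at most $1$. So the part of the integral over $s\ge-\jb t^2$ is bounded by $C_R\log\jb t$. By \eqref{g2}, the remaining part is bounded by $C_R$. Since $\ell_x=\zeta_x+u$, every weak limit of $\ell_x$ satisfies the first bound in \eqref{UCa}.

\medskip
\noindent{\bf Step 3: passage to the limit.}
On compact time intervals, $\ell^n$ is bounded in $L^\infty(H^1)\cap H^1(L^2)$. Along a subsequence, it converges locally uniformly to some $\ell$, and $v^n_t\rightharpoonup v_t$ in $L^2_{\rm loc}(L^2)$. The limit satisfies \eqref{g2} and \eqref{UCa}.

Write the first equation in \eqref{adj} as
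\begin{equation}\label{weak}
(v\psi)_t-\sA\psi=v_t\psi+q\vartheta-qv\psi\qquad\text{in }H^{-1}.
\end{equation}
It shows that $v^n\psi^n$ is locally bounded in $H^1(H^{-1})\cap L^2(H^1)\cap L^\infty(L^2)$. By the Aubin--Lions--Simon theorem, a subsequence converges in $L^2_{\rm loc}(C[0,1])$ and in $C_{\rm loc}(H^{-1})$. Call the limit $v\psi$; then $\psi$ satisfies \eqref{UCb}.

For each $t$, the integral in \eqref{duh} converges weakly in $L^2$, hence strongly in $H^{-1}$. Thus $\vartheta^n(t)\to\vartheta(t)$ in $H^{-1}$, where $\vartheta\in L^\infty_{\rm loc}(L^2)$ is given by \eqref{UCc}. The limit satisfies \eqref{weak}, and
\begin{equation}\label{limit}
\|\phi(0)\|=1,\qquad\sO\equiv0 .
\end{equation}

For given $\vartheta$ and given terminal data, solutions of \eqref{weak} in this class are unique, by \eqref{garding} applied to a difference. Starting from any time at which $\psi\in H^1$, the maximal regularity estimate \eqref{MR} therefore shows that $\psi\in H^1_{\rm loc}(L^2)\cap L^2_{\rm loc}(D(\sA))$. Now \eqref{dual} gives $\psi_x(t,1)=0$, and the boundary condition of $\sA$ gives $\psi(t,1)=0$. By Proposition \ref{UC}, $\phi=0$. This contradicts \eqref{limit}.
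\end{proof}

\subsection{Contraction with high probability}

\begin{proposition}\label{control}
Let $\delta_0>0$. For every sufficiently large integer $T$ there is $C_T$ with the following property. For each $U_0$ with $\sV(U_0)\le T$, there is a Borel set $\Omega(U_0)\subset\sC_T$ of Wiener measure at least $1-\delta_0$ such that, for $\omega\in\Omega(U_0)$:
\begin{enumerate}
\item $\sup_{t\le T}\|S_t(U_0,\omega)\|+\|\omega\|_{C^{2/5}}\le C_T$;
\item for each $\xi\in H$ there is $g\in H^1(0,T)$ with $g(0)=0$ and
\[
\|\dot g\|_{L^2}\le C_T\|\xi\|,\qquad \|DS_T(U_0,\omega)(\xi,g)\|\le e^{-\ep T/2}\|\xi\| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: the event.}
Let $n=n(R)$, with $R$ to be chosen. Call $j\in\{0,\dots,T-1\}$ {\em bad} if it is not $(R,n)$-good. Put
\[
\Gamma_j=\ep+\log L(j,j+1)\le C(1+K_j).
\]
By \eqref{mom}, $\bE\sV(U_i)\le CT$ for all $i$, and $\bE\sV(U_i)\le C$ for $i\ge C\log T$. By \eqref{tail}, $\bE\Gamma_j^2\le C\log^2T$ for all $j$. For $n+C\log T\le j\le T-n$ we have the better bounds
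\[
\bE\Gamma_j^2\le C,\qquad \bP(j\text{ is bad})\le Ce^{-c_0R}\sum_i\jb{i-j}^{-2}\le Ce^{-c_0R}.
\]
Consequently,
\[
\bE\sum_{j\text{ bad}}\Gamma_j\le CTe^{-c_0R/2}+C(n+\log T)\log T .
\]
Choose $R$ large, and then $T$ large. By Markov's inequality,
\begin{equation}\label{event}
\sum_{j\text{ bad}}\Gamma_j\le\ep T/2
\end{equation}
with probability at least $1-\delta_0/2$. Let $\Omega(U_0)$ be the set on which \eqref{event} holds and $K_0+\|\omega\|_{C^{2/5}}\le C_T$, with $C_T$ large enough. On this set, (1) holds and $L(0,T)\le C_T$, after enlarging $C_T$.

\medskip
\noindent{\bf Step 2: an observability inequality.}
We claim that for $\omega\in\Omega(U_0)$, all strong solutions of \eqref{adj} satisfy
\begin{equation}\label{obsT}
\|\phi(0)\|\le e^{-\ep T/2}\|\phi(T)\|+C_T\|\sO\|_{L^2(0,T)} .
\end{equation}
We may assume that $\phi(0)\ne0$. Put $a_j=\log\|\phi(j)\|-\ep j$ and $A_j=\max_{j\le i\le T}a_i$. Call $j<T$ a {\em record} if $a_j=A_j$.

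If some record $j$ is good, it satisfies \eqref{record}. Proposition \ref{obs} and \eqref{adjgrowth} then give $\|\phi(0)\|\le nL(0,T)\|\sO\|_{L^2(0,T)}$.

Otherwise all records are bad. We have $A_j=A_{j+1}$ unless $j$ is a record, in which case $A_j-A_{j+1}\le a_j-a_{j+1}\le\Gamma_j$. By \eqref{event}, $a_0\le A_0\le a_T+\ep T/2$. This is the bound $\|\phi(0)\|\le e^{-\ep T/2}\|\phi(T)\|$. The claim follows.

\medskip
\noindent{\bf Step 3: duality.}
Write the value at time $T$ of the solution of \eqref{lin} as $J\xi+\mathcal Rf$. By \eqref{dual}, $J^*\phi(T)=\phi(0)$ and $\mathcal R^*\phi(T)=\sO$. By density, \eqref{obsT} gives
\[
\|J^*\phi\|\le e^{-\ep T/2}\|\phi\|+C_T\|\mathcal R^*\phi\|\qquad\text{for all }\phi\in H^* .
\]
The right side is the support function of the weakly compact convex set
\[
\{\xi'-\mathcal Rf:\ \|\xi'\|\le e^{-\ep T/2},\ \|f\|_{L^2}\le C_T\}.
\]
By the separation theorem, this set contains $J\xi$ whenever $\|\xi\|\le1$. Take the corresponding $f$, and define $g$ by \eqref{fg}, which is possible because $\beta\ne0$. The bound on $\dot g$ follows from \eqref{lingrowth}.
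\end{proof}

\section{Exponential mixing}\label{sec:mixing}

For a cost function $\sd$ on $H\times H$, we write $\sd(\nu_1,\nu_2)$ for the least expected cost of a coupling of $\nu_1$ and $\nu_2$. We use
\[
\sd(U,U')=\min\Big\{1,\Big(\frac{\|U-U'\|}\delta\Big)^\theta\big(\sV(U)+\sV(U')\big)\Big\}.
\]

\begin{proposition}\label{contract}
There are an integer $T$ and numbers $\theta,\delta\in(0,1)$ such that
\[
\sd\big(\sP_T(U,\cdot),\sP_T(U',\cdot)\big)\le\tfrac12\,\sd(U,U')\qquad\text{whenever }\sd(U,U')<1 .
\]
\end{proposition}

\begin{proof}
We take $\theta=A/T$, and choose the parameters in the order $A$, $\delta_0$, $T$, $\delta$. Put $\xi=U'-U$ and $d=\|\xi\|$. The hypothesis gives $d<\delta$.

Let $U_t$ and $U_t'$ be the solutions from $U$ and $U'$ driven by the same $W$. Set $\Xi=L(0,T)^\theta\sV(U_T)$, and define $\Xi'$ in the same way from $U'$. The bound \eqref{lip} holds with $L$ computed along either solution. Hence
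\begin{equation}\label{sync}
\sd(U_T,U_T')\le(d/\delta)^\theta(\Xi+\Xi').
\end{equation}
For $T$ large in terms of $A$, the estimate \eqref{mom} with $\kappa=jC_4\theta$ gives
\begin{equation}\label{Xi}
\bE\,\Xi^j\le C_A\big(e^{-\theta_0T/2}\sV(U)^j+\sV(U)^{CA/T}\big),\qquad j=1,2,
\end{equation}
and likewise for $\Xi'$.

\medskip
\noindent{\bf Case 1: $\sV(U)+\sV(U')\ge T$.}
For large $T$, \eqref{Xi} gives $\bE(\Xi+\Xi')\le\frac12(\sV(U)+\sV(U'))$. The conclusion follows from \eqref{sync}.

\medskip
\noindent{\bf Case 2: $\sV(U)+\sV(U')<T$.}
By \eqref{mom} and \eqref{Xi}, we have $\bE\sV(U_T)\le C_7$ and $\bE(\Xi+\Xi')^2\le C_A'$, with constants independent of $T$. Choose $A$ and then $\delta_0$ so that
\begin{equation}\label{choice}
6C_7e^{-\ep A/2}\le\tfrac18,\qquad 9(C_A'\delta_0)^{1/2}\le\tfrac18 .
\end{equation}
Fix $T$ large enough for the preceding estimates and for Proposition \ref{control}.

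The set $\Omega(U)$ lies in a compact subset of $\sC_T$ that does not depend on $U$. For $r>0$, choose an $r$-net $\omega_1,\dots,\omega_m\in\Omega(U)$ of this set, with $m\le C_{T,r}$. Let $g_i$ be the control given by Proposition \ref{control} for $(\omega_i,\xi)$. Define
\[
\tilde\chi_i(\omega)=\Big(2-\frac{\|\omega-\omega_i\|_{\sC_T}}r\Big)_+,\qquad
\chi_i=\frac{\tilde\chi_i}{\max\{1,\sum_l\tilde\chi_l\}},\qquad
\Phi(\omega)=\sum_i\chi_i(\omega)g_i .
\]
Then $\sum\chi_i\le1$, with equality on $\Omega(U)$. Put $\widetilde U_T=S_T(U',W+\Phi(W))$.

Suppose that $r$ and $\delta$ are small. Where $\sum\chi_i(W)>0$, Lemma \ref{local} and Taylor's formula give
\[
\widetilde U_T-U_T=\sum_i\chi_i(W)DS_T(U,\omega_i)(\xi,g_i)+\Big(1-\sum_i\chi_i(W)\Big)DS_T(U,W)(\xi,0)+\mathsf e,
\]
with $\|\mathsf e\|\le C_T(r+\delta)d$. Fix $r$, and take $\delta$ so small that on this event $\|\mathsf e\|\le e^{-\ep T/2}d$ and $\sV(\widetilde U_T)\le2\sV(U_T)$. There are three possibilities.
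\begin{itemize}
\item On $\Omega(U)$, we have $\|\widetilde U_T-U_T\|\le2e^{-\ep T/2}d$.
\item Elsewhere on $\{\sum\chi_i>0\}$, we have $\|\widetilde U_T-U_T\|\le3L(0,T)d$. Here we use the bound $\|DS_T(U,W)(\xi,0)\|\le L(0,T)d$, which follows from \eqref{lip}.
\item On $\{\sum\chi_i=0\}$, we have $\widetilde U_T=U_T'$, and \eqref{sync} applies.
\end{itemize}
By \eqref{choice} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cost}
\bE\,\sd(U_T,\widetilde U_T)\le\Big(\frac d\delta\Big)^\theta\Big(6e^{-\ep A/2}\bE\sV(U_T)+9\,\bE\big[(\Xi+\Xi')\mathbf 1_{W\notin\Omega(U)}\big]\Big)\le\frac14\Big(\frac d\delta\Big)^\theta .
\end{equation}

It remains to correct the law of $\widetilde U_T$. The span of the $g_i$ is a subspace of the Cameron--Martin space of dimension $m'\le m$. Let $z\in\R^{m'}$ be the coordinates of $W$ along an orthonormal basis of this subspace. They have the standard Gaussian density $\mathsf g$, and they are independent of the remaining component of $W$. With that component fixed, $\Phi$ is a map $\R^{m'}\to\R^{m'}$ whose supremum and Lipschitz constant are at most $C_{T,r}d$. For small $\delta$, the map $z\mapsto z+\Phi(z)$ is therefore a bi-Lipschitz bijection. By the change of variables formula, it changes the Gaussian law in total variation by at most
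\[
\int\big|\mathsf g(z+\Phi(z))\det(I+D\Phi(z))-\mathsf g(z)\big|\,dz\le C_{T,r}\,d .
\]
After decreasing $\delta$, this is at most $\frac14d/\delta\le\frac14(d/\delta)^\theta$. The law of $\widetilde U_T$ is thus within $\frac14(d/\delta)^\theta$ of $\sP_T(U',\cdot)$ in total variation. Glue a maximal coupling of these two laws to the pair $(U_T,\widetilde U_T)$. Since $\sd\le1$, \eqref{cost} shows that the resulting coupling costs at most $\frac12(d/\delta)^\theta\le\frac12\sd(U,U')$.
\end{proof}

We use the weak Harris theorem in the following form.

\begin{theorem}[{\cite[Theorem 4.8]{HMS}}]\label{harris}
Let $\sP_t$ be a Markov semigroup on a Polish space, and let $\sV\ge0$ be continuous with $\sP_t\sV\le e^{-ct}\sV+K$. Let $\sd$ be a continuous symmetric cost with values in $[0,1]$ that vanishes exactly on the diagonal. Suppose that for some $t_*>c^{-1}\log8$ and some $\kappa<1$,
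\begin{enumerate}
\item $\sd(\sP_{t_*}(U,\cdot),\sP_{t_*}(U',\cdot))\le\kappa\,\sd(U,U')$ whenever $\sd(U,U')<1$;
\item $\sd(\sP_{t_*}(U,\cdot),\sP_{t_*}(U',\cdot))\le\kappa$ whenever $\sV(U),\sV(U')\le4K$.
\end{enumerate}
Put $\tilde\sd(U,U')=\big(\sd(U,U')(1+\sV(U)+\sV(U'))\big)^{1/2}$. Then there is $t_0>0$ such that $\tilde\sd(\nu_1\sP_{t_0},\nu_2\sP_{t_0})\le\frac12\tilde\sd(\nu_1,\nu_2)$ for all probability measures $\nu_1,\nu_2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) was proved in Section \ref{sec:energy}, and it supplies the Lyapunov hypothesis of Theorem \ref{harris}. By Proposition \ref{contract} and $\sd\le1$, the kernel $\sP_T$ does not increase the cost between any two measures. So condition (1) holds for every positive multiple $t_*$ of $T$.

Take such a multiple $t_*$ large. By Lemmas \ref{det} and \ref{local}, there is $r>0$ such that the following holds whenever $\|\omega\|_{\sC_{t_*}}<r$ and $\sV(U),\sV(U')\le4K$: the states $S_{t_*}(U,\omega)$ and $S_{t_*}(U',\omega)$ are so close to $U_*$ that their cost is at most $1/2$. This ball of paths has positive Wiener measure. Driving both solutions by the same path proves condition (2).

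We have $\tilde\sd(U,U')\ge\min\{1,\|U-U'\|\}$. Iterate the conclusion of Theorem \ref{harris} and use part (1). For $t'\ge t$, we obtain
\[
|\sP_tf(U)-\sP_{t'}f(U')|\le C2^{-t/t_0}\big(\sV(U)+\sV(U')\big)\big(\sup|f|+\operatorname{Lip}f\big).
\]
The probability measures on $H$ are complete for the bounded Lipschitz metric. Hence $\sP_t(U,\cdot)$ converges to a measure $\nu$ that does not depend on $U$, at the rate stated in (3). By the Feller property, $\nu$ is invariant. By part (1) and lower semicontinuity, $\int\sV\,d\nu\le K$. If $\nu'$ is any invariant probability measure, dominated convergence gives $\int f\,d\nu'=\int\sP_tf\,d\nu'\to\int f\,d\nu$. Thus $\nu'=\nu$.
\end{proof}

\appendix
\section{Local solvability}

\noindent{\bf Maximal regularity.}
Let $\mathsf a(t,x)$ be measurable, with $1/R\le\mathsf a\le R$. Multiplying $b_t+\mathsf a\sA b=F$ by $\sA b$ gives
\begin{equation}\label{MR}
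\sup_t|b|_1+\|b_t\|_{L^2L^2}+\|\sA b\|_{L^2L^2}\le C_R\big(|b(0)|_1+\|F\|_{L^2L^2}\big).
\end{equation}
The method of continuity, starting from $\mathsf a=1$, gives a unique solution in this class. The solution operator is the inverse of an operator that is affine in $\mathsf a$. It therefore depends smoothly on $\mathsf a\in L^\infty$, with derivatives bounded in terms of $R$. Moreover, $\|f\|_\infty^2\le C\|f\|_2|f|_1$ implies
\begin{equation}\label{gain}
\|b(t)-b(0)\|_\infty\le C_R\,t^{1/4}\big(|b(0)|_1+\|F\|_{L^2L^2}\big).
\end{equation}
The systems \eqref{lin} and \eqref{adj} are solved by iteration with \eqref{MR}, on short intervals on which $\|v_t\|_{L^2L^2}$ is small.

\begin{proof}[Proof of Lemma \ref{local}]
Let $e_j$ be the normalized eigenfunctions of $\sA$. They are uniformly bounded cosines, with eigenvalues $\lambda_j\asymp j^2$, and $\lambda_j\int e_j=e_j(1)/M$. The solution of $dz+\sA z\,dt=\beta\,d\omega$ with $z(0)=0$ has coefficients
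\[
z_j(t)=\beta\Big(\int e_j\Big)\Big(e^{-\lambda_jt}\omega(t)+\lambda_j\int_0^te^{-\lambda_j(t-s)}(\omega(t)-\omega(s))\,ds\Big).
\]
Thus $|z_j(t)|\le C\lambda_j^{-1}\min\{t,\lambda_j^{-1}\}^{1/3}\|\omega\|_{\sC_T}$. Since $\sum\lambda_j^{-2/3}<\infty$, the map $\omega\mapsto z$ is bounded and linear into $C([0,T];D(\sA))$. Also $\|z(t)\|_\infty\le Ct^{1/3}\|\omega\|_{\sC_T}$.

Suppose that $\|U_0\|+\|\omega\|_{\sC_T}\le R$. Given $(\zeta,B)$ in the unit ball about $U_0$ in $C([0,\tau]\times[0,1])^2$, compute $v$ and $F=p-P-\alpha V$ from it. Define a new pair by
\[
\hat\zeta=\zeta(0)+\int_0^tF+\beta\omega,\qquad \hat B=z+b,
\]
where $(\zeta(0),b(0))$ is taken to be $U_0$ and
\[
b_t+v^{-1}\sA b=(1-v^{-1})\sA z+F .
\]
By \eqref{MR} and \eqref{gain}, this map preserves the ball and has Lipschitz constant $C_R\tau^{1/4}$ for small $\tau$. It is therefore a contraction for some $\tau=\tau(R)$. It is smooth in $(\zeta,B,U_0,\omega)$ with bounded derivatives. Hence the fixed point is smooth in $(U_0,\omega)$, with derivatives bounded in terms of $R$. By \eqref{MR}, the same is true of $B\in C(H^1)\cap L^2(D(\sA))$.

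Given $B$, the equation for $\zeta$ is an ordinary differential equation in the algebra $H^1$. After decreasing $\tau$, it gives the same conclusion for $\zeta\in C(H^1)$. The construction gives uniqueness and uses only the past of $\omega$. Since $\tau$ depends only on $R$, finitely many steps prove the continuation criterion and the last assertion of the lemma.
\end{proof}

\end{document}
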